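\documentclass[a4paper,10pt,oneside]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\newtheorem{tm}{Theorem}
\newtheorem{lm}[tm]{Lemma}
\newtheorem{prop}[tm]{Proposition}
\newenvironment{pf}{\noindent\emph{Proof:}\ }{\hfill$\blacksquare$\medskip}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\gt}{\tilde{\mathfrak g}}
\newcommand{\he}{{\mathfrak h}^e}
\newcommand{\n}{{\mathfrak n}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title[Bases of Feigin-Stoyanovsky's type subspaces in all types]{Combinatorial bases of Feigin-Stoyanovsky's type subspaces in all types and at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 17B67; Secondary 17B37, 17B69, 05A19}

\begin{abstract}
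Let $\tilde{\mathfrak g}$ be any affine Lie algebra, twisted or untwisted, with a $\mathbb Z$-gradation
$$\tilde{\mathfrak g}=\tilde{\mathfrak g}_{-1}\oplus\tilde{\mathfrak g}_0\oplus\tilde{\mathfrak g}_1$$
defined by an element of the Cartan subalgebra. For every standard module $L(\Lambda)$ we construct a monomial basis of the Feigin-Stoyanovsky's type subspace
$$W(\Lambda)=U(\tilde{\mathfrak g}_1)\cdot v_\Lambda\subset L(\Lambda).$$
The basis is described by difference and initial conditions which are read off from the Cartan matrix by one rule for all types. At arbitrary level, such bases were known only in types $A_\ell^{(1)}$ and $C_\ell^{(1)}$. The proof uses crystal bases in place of intertwining operators. We also obtain a basis of $L(\Lambda)$ and, in the untwisted case, a presentation of $W(\Lambda)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\gt$ be an affine Lie algebra with Cartan subalgebra $\he$, and suppose that the roots take exactly the values $-1,0,1$ on some $\omega\in\he$. The eigenspaces of $\operatorname{ad}\omega$ form a $\Z$-gradation
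\begin{equation}\label{grad}
\gt=\gt_{-1}\oplus\gt_0\oplus\gt_1
\end{equation}
in which $\gt_1$ is commutative. The main example is the untwisted algebra $\gt=\g\otimes\C[t,t^{-1}]\oplus\C c\oplus\C d$, with $\omega$ a minuscule coweight of a simple Lie algebra $\g$. There $\gt_1=\g_1\otimes\C[t,t^{-1}]$ is spanned by the vectors $x_\gamma(n)=x_\gamma\otimes t^n$, where $\gamma$ runs through the set of \emph{colors} $\Gamma$, the roots of $\g$ with $\gamma(\omega)=1$.

A standard module $L(\Lambda)$ with highest weight vector $v_\Lambda$ contains the \emph{Feigin-Stoyanovsky's type subspace}
$$W(\Lambda)=U(\gt_1)\cdot v_\Lambda .$$
This subspace is spanned by monomials in the root vectors of $\gt_1$, applied to $v_\Lambda$. The problem is to select a basis from these vectors by explicit inequalities on the exponents.

The problem grew out of the Lie-theoretic proof of the Rogers-Ramanujan identities by J.~Lepowsky and R.~Wilson [LW]. For $A_1^{(1)}$ the answer is contained in [LP] and [FS]. M.~Primc solved it for one gradation of $A_\ell^{(1)}$ and all $\Lambda$ in [P1], and for the basic modules of the classical untwisted algebras in [P2]. G.~Trup\v cevi\'c treated all gradations of $A_\ell^{(1)}$, at level $1$ in [T1] and at higher levels in [T2]. All standard modules were later covered for $B_2^{(1)}$ in [P3] and for $C_\ell^{(1)}$ in [BPT], whose authors expressed the hope that the construction would extend to all affine Lie algebras. For $D_\ell^{(1)}$ and $\omega=\omega_1$, I.~Baranovi\'c found bases at level $1$, and also at level $2$ when $\ell=4$ [Ba].

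In most of these papers linear independence is proved with intertwining operators, following [G] and [CLM]. At higher levels, [T2] and [BPT] rely on factoring a basis monomial into basis monomials of level $1$. The work closest to the present one is [BJT], where I.~Baranovi\'c, M.~Jerkovi\'c and G.~Trup\v cevi\'c construct a spanning set for $D_4^{(1)}$ at every level. They show that the factorization property fails for this set, and they leave its linear independence open.

In this paper we solve the problem for every $\gt$, every gradation \eqref{grad} and every $\Lambda$. To our knowledge the result is new for $B_\ell^{(1)}$, $\ell\ge3$, and $D_\ell^{(1)}$ beyond the low levels just mentioned, for $E_6^{(1)}$ and $E_7^{(1)}$, and for the twisted types $A_{2\ell-1}^{(2)}$ and $D_{\ell+1}^{(2)}$. In particular, the spanning set of [BJT] is a basis. The remaining affine Lie algebras admit no gradation \eqref{grad}.

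To state the conditions, let $\alpha_i$, $h_i$, $s_i$ be the simple roots, coroots and reflections of $\gt$. Put $k_i=\Lambda(h_i)$ and let $k=\Lambda(c)$ be the level. Choose a sequence of indices $(i_p)_{p\in\Z}$ and elements $\mu_p\in\he$ with
$$\mu_0=\omega,\qquad \alpha_{i_p}(\mu_{p-1})=-1,\qquad \mu_p=\mu_{p-1}+h_{i_p}.$$
For $p\geq1$ let $x_p$ be a root vector for the root $-s_{i_1}\cdots s_{i_{p-1}}\alpha_{i_p}$. These vectors form a basis of the negative part of $\gt_1$. In the main example the sequence can be chosen so that they are the $x_\gamma(-n)$, $n\ge1$, listed degree by degree. We call a finite set $F\subset\Z$ a \emph{belt} if
\begin{align}
&\sum_{q\in F}h_{i_q}=c,\tag{B1}\\
&\sum_{q\in F,\ q<p}\alpha_{i_p}(h_{i_q})=0\quad\text{for every }p\notin F.\tag{B2}
\end{align}
A monomial $x(\pi)=\prod_{p\ge1}x_p^{\pi(p)}$ satisfies the \emph{difference conditions} if
\begin{equation}\tag{DC}
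\sum_{p\in F}\pi(p)\le k\qquad\text{for every belt }F\subset\N=\{1,2,\dots\},
\end{equation}
and it satisfies the \emph{initial conditions} if
\begin{equation}\tag{IC}
\sum_{p\in F\cap\N}\pi(p)\le\sum_{p\in F\cap\N}k_{i_p}\qquad\text{for every belt }F\not\subset\N .
\end{equation}
In the main example each belt involves at most two consecutive degrees, so (IC) concerns only factors of degree $-1$. In type $A_\ell^{(1)}$ the belts are the diagonal paths of [T1] and [T2].

The proof has two parts. First we obtain a monomial basis from the string parametrization of the crystal of $L(\Lambda)$. Then we identify its exponents. For this we construct raising operators which preserve both this basis and the set of solutions of (DC) and (IC), and which reduce the comparison to a case that can be checked in rank two.

Several ingredients come from earlier work. String parametrizations are studied in [Li] and [BZ]. Their linear relation to PBW exponents appears, in finite type, in [MG], and their interpretation as leading terms appears in [Kav] and [FFL]; our Proposition \ref{pbw} is a variant of these ideas. The sequences $(i_p)$ are linear extensions of Green's full heaps [Gr]. Belts are affine analogues of the trails of [BZ] in a minuscule representation, which give path formulas in the finite-dimensional setting (see [JS] and the references there). In type $A$ our raising operators are close to the affine bicrystal of [IMS]. The device of encoding initial conditions by fictitious factors is taken from [T2], [Ba] and [BPT].

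As consequences we get a presentation of $W(\Lambda)$ in the untwisted case (Theorem \ref{pres}) and a basis of $L(\Lambda)$ (Theorem \ref{whole}). The main result is the following.

\vskip 1ex
\noindent{\bf Theorem \ref{main}}\quad{\em Let $\gt$ be an affine Lie algebra with a gradation \eqref{grad}, and let $L(\Lambda)$ be any standard $\gt$-module. The vectors $x(\pi)v_\Lambda$, where $x(\pi)$ satisfies {\rm(DC)} and {\rm(IC)}, form a basis of $W(\Lambda)$.}

\section{Affine Lie algebras}

We refer to [K] for the facts in this section. Let $\gt$ be an affine Kac-Moody algebra with Chevalley generators $e_i,f_i$, $i\in I=\{0,\dots,\ell\}$, and Weyl group $\W$. Distinct indices $i,j$ are \emph{adjacent} if $\alpha_i(h_j)\ne0$. The minimal positive imaginary root $\delta$ is a combination of all the $\alpha_i$ with positive integer coefficients. The canonical central element $c$ is such a combination of all the $h_i$.

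For $\eta$ in $Q^\vee=\sum_i\Z h_i$ write $\eta\ge0$ if all its coefficients are nonnegative. The invariant form satisfies
$$(h_i|h)=\alpha_i(h)/d_i\quad(h\in\he),\qquad d_i=\tfrac12(\alpha_i|\alpha_i)>0,$$
and it is positive semidefinite on $Q^\vee$. For $\eta\in Q^\vee$ the following are equivalent: $(\eta|\eta)=0$; $\alpha_i(\eta)=0$ for all $i$; $\eta\in\Z c$.

Throughout, $L(\Lambda)$ is the irreducible module with dominant integral highest weight $\Lambda$, and $k_i=\Lambda(h_i)$, $k=\Lambda(c)$. We write $v\sim v'$ if $v$ is a nonzero multiple of $v'$, and we put $a_+=\max(a,0)$.

\section{Feigin-Stoyanovsky's type subspace}

Fix $\omega$ as in \eqref{grad}. All nonzero multiples of $\delta$ are roots, so $\delta(\omega)=0$. Thus $\omega\in\sum_i\C h_i$, and $\gt_1$ is spanned by real root vectors. Such an $\omega$ exists exactly when the roots modulo $\delta$ form a root system with a minuscule coweight, that is, in types
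$$A_\ell^{(1)},\ B_\ell^{(1)},\ C_\ell^{(1)},\ D_\ell^{(1)},\ E_6^{(1)},\ E_7^{(1)},\ A_{2\ell-1}^{(2)},\ D_{\ell+1}^{(2)}.$$
For $A_1^{(1)}$ the belts are the pairs $\{p,p+1\}$, and our three theorems are known ([LP], [FS], [P1], [CalLM]). \emph{From now on we assume $\ell\ge2$.} Then any two simple reflections generate a finite group.

The elements of $\W\omega+\Z c\subset\omega+Q^\vee$ will be called \emph{cuts}. For cuts, $\mu\le\nu$ means $\nu-\mu\ge0$. All cuts have the same norm, and every root takes one of the values $-1,0,1$ on every cut. Hence there are finitely many cuts modulo $\Z c$. Since $\delta(\mu)=0$, both $1$ and $-1$ occur among the numbers $\alpha_i(\mu)$.

If $\alpha_i(\mu)=-1$, the passage from $\mu$ to $s_i\mu=\mu+h_i$ is a \emph{step with label} $i$. A \emph{walk} is a sequence of consecutive steps, and it is \emph{full} if it is infinite in both directions. Every finite walk extends to a full one. By finiteness modulo $\Z c$, a full walk uses each label infinitely often in both directions.

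\begin{lm}\label{walk}
If $\mu\le\nu$ are cuts, there is a walk from $\mu$ to $\nu$. Any two such walks are related by interchanges of successive steps with non-adjacent labels.
\end{lm}

\begin{pf}
We use induction on the height of $\eta=\nu-\mu\neq0$. For existence we need an $i$ such that $h_i$ occurs in $\eta$ and $\alpha_i(\mu)=-1$. This is clear if $\eta\in\Z c$. Otherwise it follows from $2(\mu|\eta)=-(\eta|\eta)<0$.

Suppose two walks begin with labels $i\ne j$. Then $\alpha_i+\alpha_j$ has value $-2$ on $\mu$, so it is not a root and $i,j$ are not adjacent. By induction, each of the two walks is related to a walk through the cut $\mu+h_i+h_j\le\nu$, and these two walks are related to each other.
\end{pf}

Write cuts as $\mu=\omega+\sum n_ih_i$. A step which raises $n_i$ to the value $n$ has \emph{position} $p=(i,n)$, and we put $i_p=i$. This position is \emph{below} $\mu$ if $n\le n_i$, and \emph{above} $\mu$ otherwise. A full walk passes every position once. By Lemma \ref{walk}, two positions with equal or adjacent labels are passed in the same order by all full walks.

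By the same lemma, the rules $w_\omega=1$ and $w_{\mu+h_i}=w_\mu s_i$, for every step, define elements $w_\mu\in\W$ with $\mu=w_\mu^{-1}\omega$. For a step from $\mu$ with position $p$, the root $\beta_p=w_\mu\alpha_{i_p}$ depends only on $p$.

\begin{lm}\label{roots}
The map $p\mapsto\beta_p$ is a bijection from the positions onto the roots $\beta$ with $\beta(\omega)=-1$. The root $w_\mu^{-1}\beta_p$ is positive if and only if $p$ is above $\mu$. If $\alpha$ is a root with $\alpha(\omega)=0$, then the sign of $w_\mu^{-1}\alpha$ does not depend on $\mu$.
\end{lm}

\begin{pf}
We have $\beta_p(\omega)=\alpha_{i_p}(\mu)=-1$. For any root $\beta$, the sign of $w_\mu^{-1}\beta$ changes at the step $p$ exactly when $\beta=\pm\beta_p$. This proves the last claim. It also shows that for $\beta(\omega)=-1$ the sign can only change from positive to negative, so it changes at most once along a full walk.

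It remains to see that the sign does change. Put $\gamma=w_\mu^{-1}\beta$, so that $\gamma(\mu)=-1$. If $i$ labels a step from $\mu$, then $(\gamma+\alpha_i)(\mu)=-2$. So $\gamma+\alpha_i$ is neither a root nor zero, and $\gamma(h_i)\ge0$. Thus $\gamma$ weakly decreases along the walk. If its sign never changed, it would become constant in one of the two directions. It would then vanish on all $h_i$ and be a multiple of $\delta$, contrary to $\gamma(\mu)=-1$.
\end{pf}

In particular, the labels of any finite walk form a reduced word. Fix root vectors $x_p\in\gt_{-\beta_p}$. They form a basis of $\gt_1$.

Next we describe the walks which use two labels. Suppose that $\alpha_i(\mu)=0$ and $\alpha_j(\mu)=-1$. If $i,j$ are adjacent, then $\alpha_i(\mu+h_j)\ge-1$ forces $\alpha_i(h_j)=-1$, and $\alpha_j(\mu+h_j+h_i)\ge-1$ forces $\alpha_j(h_i)\ge-2$. So the $\langle s_i,s_j\rangle$-orbit of $\mu$ is a walk $\sigma$ from $\mu$ to a cut $\mu'$, of one of three kinds:
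$$\begin{array}{c|c|c|c}
\alpha_j(h_i)&\text{labels of }\sigma&i'&\\ \hline
0&(j)&i&\\
-1&(j,i)&j&d_j=d_i\\
-2&(j,i,j)&i&d_j=2d_i
\end{array}$$
We call $\sigma$ a \emph{segment from $(\mu,i)$ to $(\mu',i')$}. In each case $\alpha_{i'}(\mu')=0$, and $(i,\sigma)$ and $(\sigma,i')$ are the two reduced words of the longest element of $\langle s_i,s_j\rangle$. Moreover
\begin{equation}\label{segroots}
\alpha:=w_\mu\alpha_i=w_{\mu'}\alpha_{i'},\quad\text{and the roots of $\sigma$ are }\beta,\ \beta+\alpha,\ \dots,\text{ where }\beta=w_\mu\alpha_j .
\end{equation}

For adjacent $i,j$, every nontrivial $\langle s_i,s_j\rangle$-orbit of cuts is a segment, because $\alpha_i$ and $\alpha_j$ cannot both be $-1$ at its lowest cut. In particular, two successive steps with adjacent labels lie in a segment.

Every pair $(\mu,i)$ with $\alpha_i(\mu)=0$ is the beginning of a segment and the end of a segment: take $j$ with $\alpha_j(\mu)=-1$, respectively $\alpha_j(\mu)=1$. Hence every segment is part of a full walk
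\begin{equation}\label{chain}
\dots,\sigma_{r},\sigma_{r+1},\dots,\qquad \sigma_r\text{ a segment from }(\mu^{r-1},i^{r-1})\text{ to }(\mu^r,i^r).
\end{equation}

\section{Order on the set of monomials}\label{order}

Fix a full walk through $\omega$, and number its positions by integers so that $p\ge1$ exactly for those above $\omega$. Let $\mu_p$ be the cut reached at step $p$. This is the notation of the Introduction. By Lemma \ref{roots}, $x_pv_\Lambda=0$ for $p\le0$. Therefore
$$W(\Lambda)=A\,v_\Lambda,\qquad A=\C[x_1,x_2,\dots].$$
The weight spaces of $A$ are finite-dimensional.

Put $x(\pi)<x(\pi')$ if $\pi(p)<\pi'(p)$ for the largest $p$ at which the exponents differ, and order finite tuples in the same way. This order is compatible with multiplication. The \emph{leading term} of a nonzero weight vector of $A$ is the least monomial occurring in it.

By the \emph{untwisted setting} we mean that $\gt$ is untwisted and $\omega$ is a minuscule fundamental coweight $\omega_m$ of $\g$. Then $\alpha_0(\omega)=-1$, $\alpha_m(\omega)=1$, and the other simple roots vanish on $\omega$. The variable $x_\gamma(-n)$ corresponds to the root $n\delta-\gamma$.

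In this setting we choose the walk as follows. The translation $T\colon\alpha\mapsto\alpha-\alpha(\omega)\delta$ lies in the extended affine Weyl group, so $T=T_0\tau$ with $T_0\in\W$ and $\tau$ a diagram automorphism. The positive roots made negative by $T^{-1}$ are the $\delta-\gamma$, $\gamma\in\Gamma$. Hence a reduced word of $T_0$ labels a walk from $\omega$ through the variables of degree $-1$. These roots do not involve $\alpha_m$, so the word does not contain $m$. Comparing coefficients of $\alpha_m$ in $T_0\alpha_{\tau(0)}=\alpha_0+\delta$ gives $\tau(0)=m$.

Concatenating the images of this word under the powers of $\tau$, we get a full walk which passes the variables degree by degree. Lowering the degree of a variable by $1$ changes its label by $\tau$. The cut $\omega^n$ between the degrees $-n$ and $-n-1$ has $w_{\omega^n}=T^n\tau^{-n}$. Thus
\begin{equation}\label{blockcut}
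\alpha_{\tau^n(0)}(\omega^n)=-1,\qquad\alpha_{\tau^{n+1}(0)}(\omega^n)=1,\qquad\alpha_i(\omega^n)=0\ \text{ for all other }i.
\end{equation}

\section{Crystal bases of standard modules}

Let $B$ be the crystal of $L(\Lambda)$, with highest element $b_\Lambda$, operators $\tilde e_i,\tilde f_i$ and functions $\ve_i,\vp_i$. Put $\tilde e_i^{\max}b=\tilde e_i^{\,\ve_i(b)}b$ and $\tilde f_i^{\max}b=\tilde f_i^{\,\vp_i(b)}b$.

We say that a tuple $y=(y_1,\dots,y_n)$ \emph{leads from $b_0$ to $b_n$ along} a word $(j_1,\dots,j_n)$ if there are $b_p\in B$ with
$$b_{p-1}=\tilde e_{j_p}^{\max}b_p,\qquad y_p=\vp_{j_p}(b_p)\qquad(1\le p\le n).$$
The numbers $t_p=\ve_{j_p}(b_p)$ are the \emph{string parameters} of $b_n$. They satisfy
\begin{equation}\label{string}
t_p+y_p=\lambda_{p-1}(h_{j_p}),\qquad\lambda_p=\lambda_{p-1}-t_p\alpha_{j_p},
\end{equation}
where $\lambda_p=\wt b_p$. So $b_0$ and $y$ determine the $t_p$ and $b_n$. For non-adjacent $i,j$, the $\{i,j\}$-components of $B$ are products of an $i$-string and a $j$-string. Hence two successive non-adjacent letters can be interchanged together with their entries.

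We use two results of Kashiwara. The first describes the upper global basis at $q=1$ [Ka1, \S5.1], and the second describes Demazure crystals [Ka2, \S3].
\begin{enumerate}
\item[(K1)] $L(\Lambda)$ has a basis of weight vectors $G(b)$, $b\in B$, such that $f_i^{\vp_i(b)}G(b)\sim G(\tilde f_i^{\max}b)$ and $f_i^{\vp_i(b)+1}G(b)=0$. The same holds with $e_i,\ve_i,\tilde e_i$ in place of $f_i,\vp_i,\tilde f_i$.
\item[(K2)] For a reduced word $(j_1,\dots,j_n)$, the Demazure module $V$ spanned by all vectors $f_{j_n}^{m_n}\cdots f_{j_1}^{m_1}v_\Lambda$ is stable under $e_{j_n}$ and $f_{j_n}$. Its dimension is the number of $b\in B$ with $\tilde e_{j_1}^{\max}\cdots\tilde e_{j_n}^{\max}b=b_\Lambda$.
\end{enumerate}

Put $r_i=\exp(f_i)\exp(-e_i)\exp(f_i)$. For $y\in\Z_+^n$ define
$$v(y)=(r_{j_n}^{-1}f_{j_n}^{y_n})\cdots(r_{j_1}^{-1}f_{j_1}^{y_1})v_\Lambda .$$
For the word $(i_1,\dots,i_n)$ of our fixed walk we have
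\begin{equation}\label{twist}
r_{i_1}\cdots r_{i_n}v(y)\sim x_n^{y_n}\cdots x_1^{y_1}v_\Lambda .
\end{equation}

\begin{prop}\label{pbw}
Let $(j_1,\dots,j_n)$ be reduced. The vectors $v(y)$, where $y$ leads from $b_\Lambda$ along this word, form a basis of $V$. Every other $v(y)$ is a combination of basis vectors $v(y')$ with $y'>y$.
\end{prop}

\begin{pf}
By (K2) and induction on $n$, all $v(y)$ lie in $V$. The operators $r_i$ preserve the contravariant form, and $r_i^{-1}f_i=-e_ir_i^{-1}$. Hence
$$\langle G(b),r_i^{-1}f_i^{a}v\rangle=\pm\langle r_if_i^aG(b),v\rangle .$$
By (K1) this vanishes for $a>\vp_i(b)$. For $a=\vp_i(b)$, the vector $f_i^aG(b)\sim G(\tilde f_i^{\max}b)$ is killed by $f_i$. So $r_i$ maps it to a multiple of the highest vector of the $\mathfrak{sl}_2$-module that it generates, and $r_if_i^aG(b)\sim G(\tilde e_i^{\max}b)$.

Let $y(b)$ lead from $b_\Lambda$ to $b$. Induction on $n$ now gives
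$$\langle G(b),v(y(b))\rangle\ne0,\qquad\langle G(b),v(y)\rangle=0\quad\text{for }y>y(b).$$
So the vectors $v(y(b))$ are linearly independent, and by (K2) they form a basis of $V$. Expand $v(y)$ in this basis, and take the least $y(b)$ which occurs. Then $\langle G(b),v(y)\rangle\ne0$, so $y\le y(b)$.
\end{pf}

We also need Littelmann's description of rank two crystals [Li, \S\S1--2]. Let $\sigma$ be a segment with two or three steps, with $i,j,i'$ as in the table above.
\begin{enumerate}
\item[(L)] Each $\{i,j\}$-component of $B$ has a highest element $b_0$, and every element $b$ of the component is reached from $b_0$ along both words $(i,\sigma)$ and $(\sigma,i')$. The string parameters $(t_0,t_1,t_2)$, respectively $(t_0,t_1,t_2,t_3)$, which occur along $(i,\sigma)$ are exactly the tuples in $\Z_+$ for which the numbers $y_p$ in \eqref{string} are nonnegative and $t_0\le t_1$, respectively $t_0\le t_1\le t_2$. The first and last string parameters of the same $b$ along $(\sigma,i')$ are
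\begin{align*}
\bar t_1&=\min(t_2,\,t_1-t_0),&\bar t_0&=\max(t_0,\,t_1-t_2)&&\text{(two steps)},\\
\bar t_1&=\min(t_3,\,t_2-t_1,\,t_1-t_0),&\bar t_0&=\max(t_0,\,2t_1-t_2,\,t_2-2t_3)&&\text{(three steps)}.
\end{align*}
\end{enumerate}

We rewrite this in terms of the entries $y_p$. For a tuple $y$ in $\Z_+$ of length $1$, $2$ or $3$, define
$$\begin{array}{c|c|c}
y&\ve(y)&\vp(y)\\ \hline
(y_1)&0&0\\
(y_1,y_2)&y_2&y_1\\
(y_1,y_2,y_3)&y_2+2(y_3-y_1)_+&y_2+2(y_1-y_3)_+
\end{array}$$
If $\ve(y)>0$, define $Ey$ by moving one unit from the third entry to the second when $y$ has three entries and $y_3>y_1$, and from the second entry to the first otherwise. Then $E$ lowers $\ve$ by $1$ and raises $\vp$ by $1$. It preserves the sum of the entries, and for three entries it preserves $\min(y_1,y_3)$.

For $a\in\Z_+$ put $R(a,y)=(\bar y,\bar a)$, where
\begin{equation}\label{R}
u=(\ve(y)-a)_+,\qquad\bar y=E^uy,\qquad\bar a=a+\vp(y)-\ve(y)+u\ge0 .
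\end{equation}
Then
\begin{equation}\label{mins}
\ve(\bar y)=\min(a,\ve(y)),\qquad\vp(y)=\min(\bar a,\vp(\bar y)).
\end{equation}
The second formula recovers $u$ from $(\bar y,\bar a)$. A tuple is determined by $\ve$, $\vp$ and the sum of its entries, so $R$ is injective.

Finally, given a word with numerical entries and two cuts $\nu,\nu'$, let $M(\nu,\nu')$ be the least sum of entries over all subwords which label a walk from $\nu$ to $\nu'$. It is $+\infty$ if there is no such subword.

\begin{lm}\label{ranktwo}
Let $\sigma$ be a segment from $(\mu,i)$ to $(\mu',i')$ with first label $j$, and let $y$ be a tuple in $\Z_+$ of the same length.
\begin{enumerate}
\item[(a)] $(a,y)$ leads from $b_0$ to $b$ along $(i,\sigma)$ if and only if $R(a,y)$ leads from $b_0$ to $b$ along $(\sigma,i')$.
\item[(b)] The word $(i,\sigma)$ with entries $(a,y)$ and the word $(\sigma,i')$ with entries $R(a,y)$ have the same function $M$.
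\item[(c)] Suppose that $\sigma$ has at least two steps and $\ve_i(b_0)=\ve_j(b_0)=0$. Compute $t_1,t_2,\dots$ from $\wt b_0$ and $y$ by \eqref{string} along $\sigma$. If these numbers are nonnegative and $d_{i_p}t_p$ weakly increases along $\sigma$, then $y$ leads from $b_0$ along $\sigma$ to an element $b$ with $\ve_{i'}(b)=0$.
\end{enumerate}
\end{lm}

\begin{pf}
For one step $R(a,y)=(y,a)$, and (a) and (b) are clear. Assume that there are two or three steps.

(a) Let $(a,y)$ and $(y',a')$ be the tuples which lead to $b$ from the highest element of its component along the two words. Since $R$ is injective, it suffices to show that $(y',a')=(\bar y,\bar a)$. By \eqref{string}, $y_1'-y_1=t_1-t_0-\bar t_1$ and
\begin{equation}\label{lin}
\begin{array}{ll}
y_2-a=t_1-t_2-t_0&\text{(two steps)},\\
y_2-a=2t_1-t_2-t_0,\quad y_3-y_1=t_2-t_1-t_3\quad&\text{(three steps)}.
\end{array}
\end{equation}
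Substituting in (L), we get $\bar t_0=t_0+u$. We also get $y_1'=y_1+u$ for two steps and $y_1'=y_1+(u-(y_3-y_1)_+)_+$ for three steps. In both cases $y_1'=\bar y_1$.

Next, $(\wt b)(h_{i'})=a-t_0+\vp(y)-\ve(y)$, so $a'=(\wt b)(h_{i'})+\bar t_0=\bar a$. Computing $\wt b$ along both words gives $\sum y'_s=\sum y_s$ and $\sum sy'_s=\sum sy_s-u$. The tuple $\bar y$ satisfies the same two equations, so $y'=\bar y$.

(b) A walk with labels $i,j$ is a part of a segment and is determined by its endpoints. For two steps the nonempty walks have labels $i$, $j$, $ij$ or $ji$. The corresponding equalities
$$\min(a,y_2)=\bar y_2,\quad y_1=\min(\bar y_1,\bar a),\quad a+y_1=\bar y_2+\bar a,\quad y_1+y_2=\bar y_1+\bar y_2$$
follow from \eqref{R} and \eqref{mins}.

For three steps put $g=\min(y_1,y_3)$ and $n=y_1+y_2+y_3-2g$. These numbers are the same for $\bar y$, which settles the walks $j$ and $jij$. We have
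$$y_2=\min(\ve(y),\vp(y)),\quad y_1+y_2=g+\min(n,\vp(y)),\quad y_2+y_3=g+\min(n,\ve(y)),$$
and likewise for $\bar y$. Now \eqref{mins} gives the equalities for the walks $i$, $ij$ and $ji$:
\begin{align*}
\min(a,y_2)&=\min(\ve(\bar y),\vp(y))=\min(\bar y_2,\bar a),\\
\min(a+g,\,y_2+y_3)&=g+\min(n,\ve(\bar y))=\bar y_2+\bar y_3,\\
y_1+y_2&=g+\min(n,\vp(y))=\min(\bar y_1+\bar y_2,\,g+\bar a).
\end{align*}

(c) The hypothesis says $t_1\le t_2$ for two steps, and $2t_1\le t_2\le2t_3$ for three steps. By (L), the numbers $(0,t_1,t_2,\dots)$ are the string parameters of an element $b$, and $\ve_{i'}(b)=\bar t_0=0$.
\end{pf}

\section{Difference and initial conditions}

Conditions (B1) and (B2) can be stated for any full walk. Only positions with label equal or adjacent to $i_p$ contribute to (B2), so the belts, as sets of positions, do not depend on the walk. Directly from the definition:
\begin{equation}\label{delete}
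\parbox{0.85\textwidth}{a set $F$ of positions on a walk from $\mu$ to $\nu$ is a belt if and only if the labels left after deleting $F$ label a walk from $\mu$ to $\nu-c$.}
\end{equation}

The conditions given by belts are local. Indeed, repeating a walk from $\omega$ to $\omega+c$ gives a periodic full walk. The number of elements of a belt is the height of $c$, and by (B2) a whole period cannot fit between two successive elements. So there are finitely many belts up to translation. In the untwisted setting we can say more.

\begin{lm}\label{local}
In the untwisted setting, every belt involves at most two consecutive degrees, and shifting all degrees by $1$ maps belts to belts. If a belt involves the degrees $0$ and $-1$, its position with label $0$ has degree $-1$.
\end{lm}

\begin{pf}
The shift changes labels by the diagram automorphism $\tau$, so it preserves belts. Let $\eta^n$ be the sum of the $h_{i_q}$ over all $q\in F$ below $\omega^n$. By \eqref{delete}, $\omega^n-\eta^n$ is a cut. If $\eta^n\ne0,c$, then $2(\omega^n|\eta^n)=(\eta^n|\eta^n)>0$.

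The coefficients of $h_{\tau^n(0)}$ and $h_{\tau^{n+1}(0)}$ in $c$ are equal to $1$. So by \eqref{blockcut}, $\eta^n$ contains $h_{\tau^{n+1}(0)}$ and does not contain $h_{\tau^n(0)}$. Since $\eta^n\le\eta^{n+1}$, this cannot happen for two consecutive values of $n$. This proves the first claim, and $n=0$ gives the last one.
\end{pf}

A \emph{configuration} is a function $\pi$ from the positions to $\Z_+$ which vanishes above some cut and satisfies $\pi(p)=k_{i_p}$ below some cut. It is \emph{admissible} if
$$\pi(F):=\sum_{p\in F}\pi(p)\le k\qquad\text{for every belt }F.$$
We regard a monomial $x(\pi)\in A$ as a configuration by setting $\pi(p)=k_{i_p}$ for $p\le0$. By (B1), $k=\sum_{p\in F}k_{i_p}$. Therefore \emph{$x(\pi)$ satisfies {\rm(DC)} and {\rm(IC)} if and only if $\pi$ is admissible.}

To a configuration we attach integers $t_p$, equal to $0$ for all sufficiently low $p$, and weights $\lambda_\mu$. They are defined along any full walk by
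\begin{equation}\label{deft}
t_p=k_{i_p}-\pi(p)-\sum_{q<p}t_q\,\alpha_{i_q}(h_{i_p}),\qquad\lambda_\mu=\Lambda-\sum_{q\text{ below }\mu}t_q\alpha_{i_q}.
\end{equation}
They do not depend on the walk. For a step from $\mu$ to $\mu'$ with position $p$,
\begin{equation}\label{weight}
t_p+\pi(p)=\lambda_\mu(h_{i_p}),\qquad w_{\mu'}\lambda_{\mu'}=w_\mu\lambda_\mu-\pi(p)\beta_p .
\end{equation}

Number the positions along a full walk, and for a finite set $F$ put $\zeta_r=\sum_{q\in F,\,q>r}h_{i_q}$. Given (B1), condition (B2) says that $\alpha_{i_r}(\zeta_r)=0$ for $r\notin F$. Summing \eqref{deft} over a belt $F$, we obtain
\begin{equation}\label{form}
k-\pi(F)=\sum_{r\in F}\bigl(1+\alpha_{i_r}(\zeta_r)\bigr)t_r .
\end{equation}

\begin{lm}\label{positive}
If $\pi$ is admissible, then $t_p\ge0$ for all $p$.
\end{lm}

\begin{pf}
We construct a belt $F$ with largest element $p$. For $r=p-1,p-2,\dots$ in turn, put $r$ into $F$ exactly when $\alpha_{i_r}(\zeta_r)\ne0$.

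Each $\mu_r+\zeta_r$, $r\le p$, is a cut. Indeed, in passing from $r$ to $r-1$ this element is unchanged if $r\in F$, and it is reflected by $s_{i_r}$ if $r\notin F$. Hence $1+\alpha_{i_r}(\zeta_r)=\alpha_{i_r}(\mu_r+\zeta_r)\le1$, and so
$$\alpha_{i_r}(\zeta_r)<0\qquad\text{for }r\in F,\ r<p.$$
If $\zeta_r\le c$ for such an $r$, then $\alpha_{i_r}(c-\zeta_r)>0$ shows that $h_{i_r}$ occurs in $c-\zeta_r$. Thus $\zeta_{r-1}\le c$ as well.

So $F$ is finite. The final value of $\zeta_r$ is nonzero, at most $c$, and killed by every $\alpha_i$, so it equals $c$. Therefore $F$ is a belt. In \eqref{form} the coefficient of $t_p$ is $1$, and all other coefficients are at most $0$. Induction on $p$ gives $t_p\ge0$.
\end{pf}

Call a configuration \emph{monotone} if $d_{i_p}t_p$ weakly increases along every segment.

\begin{lm}\label{monadm}
A monotone configuration is admissible.
\end{lm}

\begin{pf}
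Take a finite walk containing a given belt $F$. If $d_{i_p}t_p$ decreases between two successive steps, their labels are not adjacent, and we can interchange them. So we may assume that $d_{i_p}t_p$ weakly increases along the whole finite walk.

Put $N_r=\frac12(\zeta_r|\zeta_r)\ge0$. This vanishes unless $\min F\le r<\max F$. The difference $N_{r-1}-N_r$ equals $(1+\alpha_{i_r}(\zeta_r))/d_{i_r}$ for $r\in F$, and it is $0$ otherwise. By \eqref{form},
$$k-\pi(F)=\sum_r(N_{r-1}-N_r)\,d_{i_r}t_r=\sum_rN_r\,(d_{i_{r+1}}t_{r+1}-d_{i_r}t_r)\ge0 .$$
\end{pf}

\section{Raising operators}

Call a configuration $\pi$ \emph{crystalline} if its values on every finite walk which starts sufficiently low lead from $b_\Lambda$ along the labels of that walk. By Lemma \ref{walk} it is enough to check this on the finite parts of one full walk. Comparing \eqref{string} with \eqref{weight}, we see that the $t_p$ of a crystalline configuration are string parameters. In particular they are nonnegative.

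Let $y$ be the tuple of values of any configuration $\pi$ on a segment from $(\mu,i)$ to $(\mu',i')$. By \eqref{segroots} and \eqref{weight},
\begin{equation}\label{neutral}
\lambda_{\mu'}(h_{i'})=\lambda_\mu(h_i)+\vp(y)-\ve(y).
\end{equation}
By \eqref{lin} with $t_0=0$, the number $\ve(y)-\lambda_\mu(h_i)$ equals $t_1-t_2$ for two steps and $\max(2t_1-t_2,\,t_2-2t_3)$ for three steps. So for a segment with at least two steps,
\begin{equation}\label{crit}
d_{i_p}t_p\text{ weakly increases along the segment}\iff\ve(y)\le\lambda_\mu(h_i).
\end{equation}

\begin{prop}\label{raise}
Let $\pi$ be a configuration which vanishes above a cut $\mu^*$ and is not monotone. Then there is a configuration $\bar\pi$, vanishing above $\mu^*$, such that:
\begin{enumerate}
\item[(i)] the sum of the $t_p$ over all positions below $\mu^*$ is smaller for $\bar\pi$ than for $\pi$;
\item[(ii)] $\bar\pi$ is admissible if and only if $\pi$ is;
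\item[(iii)] $\bar\pi$ is crystalline if and only if $\pi$ is.
\end{enumerate}
\end{prop}

\begin{pf}
Extend a segment on which monotonicity fails to a full walk \eqref{chain}. Let $y^r$ be the tuple of values of $\pi$ on $\sigma_r$. Starting from $a_r=k_{i^r}$ for $r\ll0$, define
$$(\bar y^r,a_r)=R(a_{r-1},y^r),\qquad u_r=(\ve(y^r)-a_{r-1})_+ .$$
By \eqref{neutral}, $a_r=\lambda_{\mu^r}(h_{i^r})$ as long as the numbers $u_r$ vanish. So \eqref{crit} shows that $u_r=0$ for $r\ll0$, which makes the starting point irrelevant. It also shows that some $u_r$ is positive. For $r\gg0$ we have $y^r=0$ and $u_r=0$. Let $\bar\pi$ be the configuration with values $\bar y^r$.

The operator $E$ moves a unit to an earlier position of the same segment. That position has an adjacent label, so it is earlier in every walk. Hence $\bar\pi$ vanishes above $\mu^*$.

(i) The root $\alpha=w_{\mu^r}\alpha_{i^r}$ does not depend on $r$, and $w_{\mu^*}^{-1}\alpha$ is positive by Lemma \ref{roots}. By \eqref{segroots} and \eqref{weight}, passing from $\pi$ to $\bar\pi$ adds $(\sum_r u_r)\,w_{\mu^*}^{-1}\alpha$ to $\lambda_{\mu^*}$. The sum in (i) is the height of $\Lambda-\lambda_{\mu^*}$, so it decreases.

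Now fix $r\ll0$ and any $s>r$. Successive applications of $R$ transform
\begin{equation}\label{before}
(k_{i^r},y^{r+1},\dots,y^s)\quad\text{on the word}\quad(i^r,\sigma_{r+1},\dots,\sigma_s)
\end{equation}
into
\begin{equation}\label{after}
(\bar y^{r+1},\dots,\bar y^s,a_s)\quad\text{on the word}\quad(\sigma_{r+1},\dots,\sigma_s,i^s).
\end{equation}

(ii) For a concatenation of words, $M$ is the minimum, over the intermediate cuts, of the sum of the functions $M$ of the parts. So by Lemma \ref{ranktwo}(b), \eqref{before} and \eqref{after} have the same value $M(\mu^r,\mu^s-c)$. No walk from $\mu^r$ begins with $i^r$, and no walk to $\mu^s-c$ ends with $i^s$. Thus these two extra letters may be dropped.

The total sums of $\pi$ and $\bar\pi$ between $\mu^r$ and $\mu^s$ are equal. By \eqref{delete}, the maxima of $\pi(F)$ and of $\bar\pi(F)$ over the belts between $\mu^r$ and $\mu^s$ are therefore equal. Every belt lies in such a range.

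(iii) The entry $k_{i^r}$ leads from $b_\Lambda$ to $b_\Lambda$. So $\pi$ is crystalline if and only if \eqref{before} leads from $b_\Lambda$ for all $s$. By Lemma \ref{ranktwo}(a) this holds if and only if \eqref{after} leads from $b_\Lambda$ for all $s$. In that case $\bar\pi$ is crystalline.

Conversely, suppose that $\bar\pi$ is crystalline. Run the same recursion on $\bar\pi$, and call the resulting numbers $a'_s$. We claim that $a'_s\ge a_s$ and that the recursion leaves $\bar\pi$ unchanged. Indeed, if $a'_{s-1}\ge a_{s-1}$, then $\ve(\bar y^s)\le a'_{s-1}$ by \eqref{mins}. So $\bar y^s$ is unchanged, and
$$a'_s=a'_{s-1}+\vp(y^s)-\ve(y^s)+2u_s\ge a_s .$$
By the implication already proved, applied to $\bar\pi$, the tuple \eqref{after} with $a_s'$ in place of $a_s$ leads from $b_\Lambda$ to some $b$. Since $0\le a_s\le a_s'=\vp_{i^s}(b)$, the tuple \eqref{after} itself leads to $\tilde f_{i^s}^{\,a_s'-a_s}b$. Hence $\pi$ is crystalline.
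\end{pf}

\section{Proof of linear independence and spanning}

\begin{lm}\label{moncr}
A monotone configuration with all $t_p\ge0$ is crystalline.
\end{lm}

\begin{pf}
We prove the following by induction on the height of $\mu-\omega$: the values of $\pi$ on a walk from a low cut to $\mu$ lead from $b_\Lambda$ to an element $b_\mu$, and
$$\ve_i(b_\mu)=0\qquad\text{whenever }\alpha_i(\mu)\le0 .$$
All cuts of sufficiently small height lie below any given cut, and for them $b_\mu=b_\Lambda$.

For the inductive step choose $j$ with $\alpha_j(\mu)=1$, and let $p$ be the position of the step from $\mu-h_j$ to $\mu$. By induction $\ve_j(b_{\mu-h_j})=0$, so $\vp_j(b_{\mu-h_j})=t_p+\pi(p)$. Thus $b_\mu=\tilde f_j^{\,t_p}b_{\mu-h_j}$ exists and has the first property.

Let $\alpha_i(\mu)\le0$. If $i$ is not adjacent to $j$, then $\ve_i(b_\mu)=\ve_i(b_{\mu-h_j})=0$. Otherwise the $\langle s_i,s_j\rangle$-orbit of $\mu$ is a segment which starts at a cut $\nu<\mu$. By induction $\ve_i(b_\nu)=\ve_j(b_\nu)=0$, so Lemma \ref{ranktwo}(c) applies to this segment. If $\mu$ is an inner cut of the segment, the next label is $i$, and $\ve_i(b_\mu)=0$ because the values of $\pi$ lead along the segment. If $\mu$ is its last cut, the segment ends at $(\mu,i)$, and again $\ve_i(b_\mu)=0$.
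\end{pf}

\begin{prop}\label{key}
A configuration is crystalline if and only if it is admissible.
\end{prop}

\begin{pf}
Fix $\mu^*$, and consider the configurations which vanish above $\mu^*$ and have at least one of the two properties. All their $t_p$ are nonnegative, by Lemma \ref{positive} in the admissible case. We show by induction on the sum of the $t_p$ below $\mu^*$ that they have both properties.

If $\pi$ is monotone, use Lemmas \ref{monadm} and \ref{moncr}. Otherwise Proposition \ref{raise} gives a configuration $\bar\pi$ of the same kind with a smaller sum. By induction $\bar\pi$ has both properties, and hence so does $\pi$.
\end{pf}

By Proposition \ref{key}, a monomial $x(\pi)\in A$ satisfies (DC) and (IC) if and only if $(\pi(1),\dots,\pi(n))$ leads from $b_\Lambda$ along $(i_1,\dots,i_n)$ for every $n$.

Fix a weight of $A$. The monomials of this weight involve only $x_1,\dots,x_{n_0}$, for some $n_0$. For $n\ge n_0$, let $S_n$ be the set of those whose exponents lead from $b_\Lambda$ along $(i_1,\dots,i_n)$. By Proposition \ref{pbw} and \eqref{twist}, $S_nv_\Lambda$ is a basis of the corresponding weight space of $W(\Lambda)$. Since $S_{n+1}\subset S_n$, all these sets coincide. So they consist exactly of the monomials of the given weight which satisfy (DC) and (IC). This proves

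\begin{tm}\label{main}
Let $\gt$ be an affine Lie algebra with a gradation \eqref{grad}, and let $L(\Lambda)$ be any standard $\gt$-module. The vectors $x(\pi)v_\Lambda$, where $x(\pi)$ satisfies {\rm(DC)} and {\rm(IC)}, form a basis of $W(\Lambda)$.
\end{tm}

Let $J_\Lambda\subset A$ be the annihilator of $v_\Lambda$. By the last assertion of Proposition \ref{pbw}, every other monomial vector is a combination of greater basis vectors. Consequently
\begin{equation}\label{leading}
\text{the leading terms of $J_\Lambda$ are exactly the monomials violating (DC) or (IC).}
\end{equation}

\section{Presentations}

In this section we work in the untwisted setting. Let $\theta$ be the maximal root of $\g$, and let $\n_0$ be the span of the positive root vectors of $\g_0$. For $f\in S(\g_1)$, obtain $f[z]\in A[[z]]$ by substituting $\sum_{n\ge1}x(-n)z^{n-1}$ for each $x\in\g_1$. The next theorem extends the presentations known for $A_1^{(1)}$ [CalLM] and $C_\ell^{(1)}$ [T3].

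\begin{tm}\label{pres}
We have $W(\Lambda)\cong A/J_\Lambda$, and the ideal $J_\Lambda$ is generated by
\begin{enumerate}
\item[(i)] the coefficients of $f[z]$, for $f\in U(\g_0)\cdot x_\theta^{k+1}$;
\item[(ii)] the spaces $U(\n_0)\cdot x_\gamma(-1)^{k_\gamma+1}$, for $\gamma\in\Gamma$, where $k_\gamma=\Lambda((\delta-\gamma)^\vee)$.
\end{enumerate}
Here $\g_0$ and $\n_0$ act by the adjoint action.
\end{tm}

\begin{pf}
The elements (i) lie in $J_\Lambda$, because the field $x_\theta(z)^{k+1}$ vanishes on $L(\Lambda)$ [LL, \S6.6] and $x(n)v_\Lambda=0$ for $x\in\g_1$, $n\ge0$.

Next consider the finite-dimensional simple algebra generated by $e_i,f_i$, $i\ne m$. It has the maximal nilpotent subalgebra $\n'=\n_0\oplus\g_1(-1)$, and $U(\n')v_\Lambda$ is a Demazure module for $\n'$. By [Jo, Theorem 3.4], the annihilator of its extremal vector $v_\Lambda$ in $U(\n')$ is the left ideal generated by the powers $x_\alpha^{(-\Lambda(\alpha^\vee))_++1}$, where $\alpha$ runs over the roots of $\n'$. It follows that the elements (ii) generate the ideal $J_\Lambda\cap S(\g_1(-1))$ of $S(\g_1(-1))$.

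By \eqref{leading}, it now suffices to show that every monomial violating (DC) or (IC) is divisible by the leading term of an element of the ideal generated by (i) and (ii).

If (IC) fails, then by Lemma \ref{local} it fails for the product of the factors of degree $-1$. This product is the leading term of a weight vector of $J_\Lambda$. That vector lies in $S(\g_1(-1))$, since the weight determines both the degree and the number of factors.

If (DC) fails, the monomial has a divisor with $k+1$ factors lying on one belt. For $n\geq k+1$, let $K_n$ be the part of $J_{k\Lambda_0}$ with $k+1$ factors and degree $-n$. By Lemma \ref{local}, for the weight $k\Lambda_0$ the right-hand side of (IC) is $k$ whenever $F\cap\N\neq\emptyset$. So by \eqref{leading}, the leading terms of $K_n$ are exactly the monomials of $A$ with $k+1$ factors and degree $-n$ which lie on one belt. It remains to show that $K_n$ consists of elements (i).

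By Lemma \ref{local}, shifting degrees gives a bijection between the leading terms of $K_n$ and those of $K_{n+k+1}$. So $\dim K_n$ is periodic in $n$. The derivation $D\colon x(-j)\mapsto jx(-j-1)$ of $A$ acts on $W(k\Lambda_0)$ as the translation operator of the vertex algebra $L(k\Lambda_0)$, so it maps $K_n$ to $K_{n+1}$. Its kernel in $A$ is $\C$. Hence $\dim K_n$ is also weakly increasing, and therefore constant. Thus $K_n=D^{n-k-1}K_{k+1}$.

The maximal submodule of the level $k$ vacuum module is generated by $x_\theta(-1)^{k+1}\mathbf 1$ [LL, \S6.6]. Its component of degree $-k-1$ is $U(\g)x_\theta(-1)^{k+1}\mathbf 1$. Taking the part on which $\omega$ acts as $k+1$, we get $K_{k+1}=U(\g_0)\cdot x_\theta(-1)^{k+1}$. Since $f[z]=e^{zD}f[0]$, the proof is complete.
\end{pf}

\section{Bases of standard modules}

We return to an arbitrary gradation \eqref{grad}. As in [P1] and [P2], a basis of $L(\Lambda)$ is obtained as a limit of bases of translates of $W(\Lambda)$.

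For $p\le0$ put $g_p=(r_{i_{p+1}}\cdots r_{i_0})^{-1}$. This is a lift of $w_{\mu_p}$. The extremal vectors $g_pv_\Lambda$ satisfy $g_pv_\Lambda\sim x_p^{k_{i_p}}g_{p-1}v_\Lambda$. So we can choose $v_p\sim g_pv_\Lambda$ with
$$v_0=v_\Lambda,\qquad v_p=x_p^{k_{i_p}}v_{p-1}.$$
For a configuration $\pi$, take any $p\le0$ such that $\pi(q)=k_{i_q}$ for all $q\le p$, and put
$$v_\pi=\prod_{q>p}x_q^{\pi(q)}\,v_p .$$
This vector does not depend on the choice of $p$.

\begin{tm}\label{whole}
The vectors $v_\pi$, where $\pi$ runs through all admissible configurations, form a basis of $L(\Lambda)$.
\end{tm}

\begin{pf}
The cut $\mu_p$ defines a gradation with the same walks and belts as $\omega$, and $g_p$ carries this gradation to \eqref{grad}. Apply Theorem \ref{main} to $\mu_p$, and then apply $g_p$. We find that the $v_\pi$ with $\pi$ admissible and $\pi(q)=k_{i_q}$ for $q\le p$ form a basis of $W_p=U(\gt_1)v_p$. These bases increase as $p$ decreases.

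For the word $(i_{p+1},\dots,i_0)$, formula \eqref{twist} shows that all vectors $v(y)$ lie in $W_p$. By Proposition \ref{pbw}, $W_p$ contains the Demazure module of this word. Every label occurs infinitely often among $i_0,i_{-1},\dots$, so every vector $f_{j_1}\cdots f_{j_n}v_\Lambda$ lies in one of these Demazure modules. Hence $\bigcup_pW_p=L(\Lambda)$.
\end{pf}

We finish by writing out the belts in two families of examples.

For $A_\ell^{(1)}$ and $\omega=\omega_m$, the colors are $\gamma_{rs}=\alpha_r+\dots+\alpha_s$, $r\le m\le s$. The label of $x_{\gamma_{rs}}(-n)$ is $r+s+(n-1)m$ modulo $\ell+1$. A belt has one position for each label. Condition (B2) says that its positions with labels $i$ and $i+1$ are not separated by another position with one of these two labels. So a belt is the union of a path from $\gamma_{rm}$ to $\gamma_{ms}$ in degree $-n$ and a path from $\gamma_{1s}$ to $\gamma_{r\ell}$ in degree $-n-1$, where each step of a path raises one index by $1$. For $n=0$, condition (IC) bounds the sum of the exponents on the second path by
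$$k_0+\dots+k_{r-1}+k_{s+1}+\dots+k_\ell .$$
For $k=1$ this is the main theorem of [T1].

For $B_\ell^{(1)}$ or $D_\ell^{(1)}$ and $\omega=\epsilon_1$, the colors are $\epsilon_1+e$, where $e$ runs in order through
$$\epsilon_2,\ \dots,\ \epsilon_\ell,\ 0,\ -\epsilon_\ell,\ \dots,\ -\epsilon_2,$$
and $0$ is omitted in type $D$. The labels in degree $-1$ are
\begin{align*}
&0,2,3,\dots,\ell-1,\ell,\ell-1,\dots,3,2,0&&\text{in type }B,\\
&0,2,3,\dots,\ell-2,\ell-1,\ell,\ell-2,\dots,3,2,0&&\text{in type }D.
\end{align*}
The automorphism $\tau$ interchanges $0$ and $1$, and in type $D$ it also interchanges $\ell-1$ and $\ell$. Suppose that a belt starts with a variable of color $\epsilon_1+e$. Then (B2) forces the following variables into the belt until (B1) is met, with the possible exception of the next variable of color $\epsilon_1-e$ when $e\ne0$. With $N=|\Gamma|$, the belts are therefore:
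\begin{itemize}
\item any $N$ successive variables, the first of which does not have the color $\epsilon_1+\epsilon_2$ or, in type $D$, the color $\epsilon_1-\epsilon_\ell$;
\item any $N+1$ successive variables beginning with a color $\epsilon_1+e$, $e\ne0$, with the variable of color $\epsilon_1-e$ left out.
\end{itemize}
For $B_2^{(1)}$ these give the conditions of [P3]. For $D_4^{(1)}$ they give the ten difference conditions and the eight initial conditions of [BJT, Section 5], so the spanning set constructed there is a basis at every level.

\end{document}
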